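\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ind}{\mathrm{ind}}

\title[Reconstruction from convolution algebras]
{On reconstruction of non-Hausdorff \'{e}tale Lie groupoids from their convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Mr\v{c}un, an \'{e}tale Lie groupoid $G$ over $M$ is determined by the Hopf algebroid $\Cc(G)$ over $\Cc(M)$. We show that for a large class of groupoids, which need not be Hausdorff, second countable or effective, the abstract algebra $\Cc(G)$ is enough. If the ineffective isotropy groups have no non-trivial finite normal subgroups, then the Morita class of this algebra determines the Morita class of the effect of $G$. If they are torsion-free and abelian, it determines the Morita class of $G$ itself. This applies in particular to the \'{e}tale holonomy groupoid of every foliation.
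\end{abstract}

\maketitle

\section*{Introduction}

A leaf space, an orbifold or the orbit space of a discrete group is described by an \'{e}tale Lie groupoid $G$ over a manifold $M$, given up to Morita equivalence. Non-commutative geometry replaces $G$ by its convolution algebra $\Cc(G)$ \cite{Con}, and one would like to know how much is lost in this passage.

Mr\v{c}un \cite[Theorems 4.5 and 4.7]{Mrc02} proved that nothing is lost, even for non-Hausdorff $G$, if one also remembers the subalgebra $\Cc(M)$ and the Hopf algebroid structure over it. Kali\v{s}nik and Mr\v{c}un \cite{KM08} extended this to the Morita categories, using bimodules which carry a comultiplication. The later generalizations \cite{Kal,KM13} rest on the comultiplication as well. Another line of work, going back to Renault \cite{Ren}, uses no comultiplication but keeps the subalgebra of functions on $M$. Carlsen, Ruiz, Sims and Tomforde \cite{CRST} treat in this way Hausdorff groupoids whose interior isotropy is torsion-free and abelian. Steinberg \cite{Ste} treats ample groupoids, and Duwenig and Sims \cite{DS} recover smooth structures. For $L^{p}$-operator algebras with $p\neq 2$ the subalgebra can be read off from the norm \cite{CGT}.

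Here we keep neither the Hopf algebroid structure nor the subalgebra, and we use no norm, topology or involution. Recall that the effect $\Eff(G)$ is the groupoid of germs of diffeomorphisms induced by the arrows of $G$. The arrows at $p\in M$ which induce the identity germ form the ineffective isotropy group $N_{p}$. We call $G$ locally prime if no $N_{p}$ has a non-trivial finite normal subgroup. Effective groupoids are locally prime, and so are the groupoids of arbitrary actions of torsion-free groups. Our main results, Theorems \ref{thA} and \ref{thB}, are as follows. {\em Let $G$ and $G'$ be locally prime \'{e}tale Lie groupoids with Morita equivalent convolution algebras. Then $\Eff(G)$ and $\Eff(G')$ are Morita equivalent. If the ineffective isotropy groups of $G$ are abelian, then $G$ and $G'$ are Morita equivalent.} In the latter case the spectral groupoid of \cite{Mrc02} thus depends, up to Morita equivalence, only on the underlying algebra.

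Example \ref{ex} shows that local primeness cannot be omitted, and that isomorphic algebras need not come from isomorphic groupoids. Of a non-abelian group $N_{p}$ we recover only the Morita class of its group algebra. To recover the group, already for $M$ a point, one would have to solve the isomorphism problem for group algebras of torsion-free groups, which we do not attempt.

In Section \ref{s1} we localize a Morita equivalence at a pair of points. In Section \ref{s2} we show that the functions on one base act semisimply on fibres of the bimodule over the other, and that the fibre at a point is graded by linear isomorphisms of the tangent spaces. In Section \ref{s3} we use valuations of the ring of germs to refine this grading to a canonical decomposition into blocks. The blocks take over the role played in \cite{Mrc02} by grouplike elements. In Section \ref{s4} we attach a germ of a diffeomorphism to each block and prove that these germs form a principal bundle.

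Manifolds of objects are Hausdorff, while no separation or countability condition is put on manifolds of arrows. As in \cite{Mrc02}, compactly supported functions on a non-Hausdorff manifold are those of Crainic and Moerdijk \cite{CM}. We work over $\CC$. The results for real algebras follow by complexification.

\section{Local equivalences} \label{s1}

In this section we reduce an equivalence of convolution algebras to equivalences between crossed products of local rings. We begin with the notation.

Let $R_{p}$ be the ring of germs of smooth functions at $p\in M$, with maximal ideal $\fm_{p}$. It is reduced, and it is Henselian by the implicit function theorem. Let $X$ be a $\Cc(M)$-module with $\Cc(M)X=X$. Its {\em stalk} $X_{p}$ is its quotient by the elements killed by some function equal to $1$ near $p$, and its {\em fibre} is $X(p)=X_{p}/\fm_{p}X_{p}$. We write $e(p)$ for the image of $e\in X$ in the fibre. An element which vanishes in all stalks is zero \cite[Proposition 2.1]{Mrc02}, and one which vanishes in $X_{p}$ vanishes in all nearby stalks.

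Let $G$ be an \'{e}tale Lie groupoid over $M$ and $A=\Cc(G)$. An arrow $g$ induces a germ $\tau_{g}$ of a diffeomorphism from its source $s(g)$ to its target $t(g)$. For the left action of $\Cc(M)$, the stalk $A_{p}$ is the free $R_{p}$-module on $t^{-1}(p)$, and $gr=(r\circ\tau_{g}^{-1})g$ for $r\in\Cc(M)$.

\begin{dfn} \rm
The groupoid $G$ is {\em locally prime} if for every $p\in M$ the group $N_{p}=\{g\,|\,s(g)=t(g)=p,\ \tau_{g}=\mathrm{id}\}$ has no non-trivial finite normal subgroup.
\end{dfn}

\begin{lem} \label{prime}
Let $G$ be locally prime, let $\Gamma$ be its isotropy group at $p$, and put $N=N_{p}$ and $\Gamma_{1}=\{\gamma\in\Gamma\,|\,(d\tau_{\gamma})_{p}=\mathrm{id}\}$. Then every non-trivial finitely generated subgroup of $\Gamma_{1}/N$ maps onto $\ZZ$. For any field $k\supset\CC$ and any non-zero $a,b\in k\Gamma_{1}$ we have $aNb\neq 0$.
\end{lem}
\begin{proof}
The first statement is Thurston's stability theorem \cite{Thu}. It implies that $\Gamma_{1}/N$ is right orderable \cite{BH}, so it has the unique product property. Hence there are parts $\gamma a_{0}$ of $a$ and $b_{0}\gamma'$ of $b$, with non-zero $a_{0},b_{0}\in kN$, such that for all $\nu\in N$ the part of $a\nu b$ supported on $\gamma N\gamma'$ is $\gamma a_{0}\nu b_{0}\gamma'$. By Connell's theorem \cite{Cnl}, the group algebra of a group without non-trivial finite normal subgroups is prime. Thus $a_{0}Nb_{0}\neq 0$.
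\end{proof}

A {\em Morita equivalence} between algebras $A$ and $A'$ consists of bimodules $\cE=A\cE=\cE A'$ and $\cF=A'\cF=\cF A$, together with surjective bimodule maps $\cE\otimes_{A'}\cF\to A$ and $\cF\otimes_{A}\cE\to A'$. We write these maps as products, and require that $(ef)e'=e(fe')$ and $(fe)f'=f(ef')$.

From now on we fix locally prime \'{e}tale Lie groupoids $G$ over $M$ and $G'$ over $M'$, and a Morita equivalence $(\cE,\cF)$ between $A=\Cc(G)$ and $A'=\Cc(G')$. Whatever we prove for $\cE$ holds for $\cF$. It also holds with left and right interchanged, because inversion gives anti-automorphisms of $A$ and $A'$ which fix the functions on the bases. Unless stated otherwise, stalks are taken on the left and operators act on the right.

The next proof adapts an argument of Amitsur \cite{Ami}.

\begin{prop} \label{integral}
For any $e\in\cE_{p}$ and $h\in\Cc(M')$ there is a monic polynomial $Q$ over $R_{p}$ with $eQ(h)=0$, the coefficients acting from the left.
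\end{prop}
\begin{proof}
Choose $\rho\in\Cc(M')$ with $\rho h=h$, write $\rho=\sum_{i=1}^{d}f_{i}e_{i}$ with $f_{i}\in\cF$ and $e_{i}\in\cE$, and let $H$ be the matrix $(e_{i}hf_{j})$ over $A$. Then $H^{m}=(e_{i}h^{m}f_{j})$ for $m\geq 1$. For small $\lambda\in\CC$, the operator $1-\lambda H$ on $A_{p}^{d}$ has the inverse $1+(e_{i}\lambda h(1-\lambda h)^{-1}f_{j})$. Put $v=(ef_{i})\in A_{p}^{d}$. The map $(a_{i})\mapsto\sum a_{i}e_{i}$ sends $vH^{m}$ to $eh^{m}$ for $m\geq 1$, so it suffices to find a monic polynomial in $H$ which kills $v$.

The entries of $H$ are supported in finitely many bisections. In the basis of $A_{p}^{d}$ given by arrows, each row and each column of $H$ therefore has finitely many non-zero entries, and $H$ is block diagonal with countable blocks. The inverses of $1-\lambda H$ preserve these blocks. As $\CC$ is uncountable, there is a finite set $S$ of basis vectors whose span contains $v(1-\lambda H)^{-1}$ for infinitely many $\lambda$.

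Extend scalars along any homomorphism from $R_{p}$ to a field. These vectors become linearly dependent, so a non-zero polynomial in $H$ kills $v$. Then $v(1-\lambda H)^{-1}$ is a rational function of $\lambda$, and its coordinates outside $S$ vanish identically. The same follows for its Taylor coefficients $vH^{m}$. Since $R_{p}$ is reduced, all $vH^{m}$ lie in the span of $S$ already over $R_{p}$. Thus $vH^{m}=vH_{S}^{m}$, where $H_{S}$ is the $S\times S$ corner of $H$, and the Cayley--Hamilton theorem applies.
\end{proof}

Write $\cE_{pq}$ for the right stalk of $\cE_{p}$ at $q\in M'$, and similarly for $\cF$, $A$ and $A'$. Note that $A_{pp}$ is the crossed product of $R_{p}$ by the isotropy group at $p$.

\begin{prop} \label{local}
We have $\cE_{p}=\bigoplus_{q}\cE_{pq}$. The relation $\cE_{pq}\neq 0$ gives a bijection between the orbits of $G$ and those of $G'$. If $\cE_{pq}\neq 0$, then $(\cE_{pq},\cF_{qp})$ is a Morita equivalence between $A_{pp}$ and $A'_{qq}$.
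\end{prop}
\begin{proof}
Let $eQ(h)=0$ as above, and let $\bar{Q}$ be the reduction of $Q$ modulo $\fm_{p}$. Suppose that $\bar{Q}(h(q))\neq 0$. By Proposition \ref{integral}, the $R_{p}$-module $L=e_{q}R_{p}[h,\bar{Q}(h)^{-1}]\subset\cE_{pq}$ is finitely generated. Also $L=L\bar{Q}(h)\subset\fm_{p}L$, so $e_{q}=0$. Hence every $h$ takes finitely many values on the relatively compact set $\{q\,|\,e_{q}\neq 0\}$, which is therefore finite. Cut-off functions now give the direct sum decomposition. The products induce products $\cE_{pq}\times\cF_{qp'}\to A_{pp'}$ and so on.

The algebra $A_{pp}$ has no non-trivial central idempotent $\sum r_{\gamma}\gamma$. Indeed, such an element commutes with $R_{p}$, so $r_{\gamma}\in\fm_{p}$ for $\gamma\notin N_{p}$. Its reduction is thus a central idempotent of the prime ring $\CC N_{p}$, and after passing to the complement we may assume that the reduction is $0$. The ideal $\fa$ generated by the $r_{\gamma}$ then satisfies $\fa=\fa\fm_{p}$, so $\fa=0$.

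The ideal $\cE_{pq}\cF_{qp}$ of $A_{pp}$ depends only on the orbit of $q$. These ideals have sum $A_{pp}$, and those of different orbits annihilate each other. Hence $\cE_{pq}\cF_{qp}=A_{pp}$ for $q$ in exactly one orbit. For $q'$ outside that orbit we get $\cE_{pq'}\subset\cE_{pq}A'_{qq'}=0$. The rest follows by symmetry.
\end{proof}

\section{Fibres of a local equivalence} \label{s2}

Fix $p$ and $q$ with $\cE_{pq}\neq 0$. We write $(R,\fm)$ and $(R',\fm')$ for the rings of germs at these points, and $\Gamma\supset\Gamma_{1}\supset N$ and $\Gamma'\supset\Gamma'_{1}\supset N'$ for the groups of Lemma \ref{prime}. Put
$$ \Lambda=R\rtimes\Gamma,\qquad \Lambda'=R'\rtimes\Gamma',\qquad E=\cE_{pq},\qquad F=\cF_{qp}. $$
The bimodules $E$ and $F$ are projective over $\Lambda$ and over $\Lambda'$, hence free over each of the local rings $R$ and $R'$. Choose real coordinates $x=(x_{i})$ centred at $p$ and $y=(y_{j})$ centred at $q$. Put $\gamma(r)=\gamma r\gamma^{-1}$. For a homomorphism $\xi$ defined on $R$, put $\xi\gamma=\xi\circ\gamma$ and let $\Gamma_{\xi}$ be the stabilizer of $\xi$. Hadamard's lemma gives
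\begin{equation} \label{had}
\gamma(s)-s\in\sum_{j}(\gamma(y_{j})-y_{j})R' \qquad (s\in R',\ \gamma\in\Gamma').
\end{equation}
In particular, the homomorphisms in one $\Gamma'$-orbit are distinguished by their values on $y$.

We shall apply the following lemma to scalar extensions of $R$ and $R'$ and to their associated graded rings. The {\em support} of a vector in a module over a commutative algebra is the set of characters which vanish on its annihilator.

\begin{lem} \label{ss}
Let $K\supset\CC$ be an algebraically closed field and let $C$, $C'$ be commutative $K$-algebras with identity, on which $\Gamma$, $\Gamma'$ act. Suppose that $C'$ has finitely many elements $y_{j}$ satisfying the analogue of (\ref{had}). Let $(X,Y)$ be a Morita equivalence between $C\rtimes\Gamma$ and $C'\rtimes\Gamma'$, and let $\xi:C\to K$ be a character such that each element of $C'$ is locally algebraic on $W=K\otimes_{C}X$.
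\begin{enumerate}
\item[(i)] A vector of $W$ supported on one character is an eigenvector of $C'$.
\item[(ii)] If $K\Gamma_{\xi}$ is prime, then $W$ is spanned by eigenvectors of $C'$, and their characters form one $\Gamma'$-orbit.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra $K\Gamma_{\xi}$ acts on $W$ from the left. For $v\in W$, the set $vY$ is a submodule of $K\otimes_{C}(C\rtimes\Gamma)=K\Gamma$, in which $\gamma$ is an eigenvector with character $\xi\gamma$. It follows that the right ideal $I_{v}=vY\cap K\Gamma_{\xi}$ of $K\Gamma_{\xi}$ is non-zero if $v\neq 0$. By associativity, $I_{v}W\subset v(C'\rtimes\Gamma')$.

(i) Let $w$ have support $\{\eta\}$, so that each element of $\ker\eta$ is nilpotent on $w$. Take $s\in\ker\eta$ and $a=wsf\in I_{ws}$. Then $aw=w\lambda$ for some $\lambda=\sum_{\gamma\in S}ss_{\gamma}\gamma$ with $S$ finite. As $aw$ is supported in $\{\eta\}$, we may discard the terms with $\eta\gamma\neq\eta$. Let $\fa\subset\ker\eta$ be the ideal generated by $s$ and all $\gamma(y_{j})-y_{j}$ with $\gamma\in S$. By (\ref{had}) we have $\gamma(\fa)\subset\fa$ for $\gamma\in S$, so the coefficients of $\lambda^{m}$ lie in $\fa^{m}$. For large $m$ this gives $a^{m}w=w\lambda^{m}=0$, and hence $a^{m+1}=0$.

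Thus $I_{ws}$ is a nil right ideal. Such an ideal is zero: any $a\neq 0$ can be specialized, by the Nullstellensatz, to some $a_{0}\neq 0$ with complex coefficients, and $aa_{0}^{\ast}$ is not nilpotent because $a_{0}a_{0}^{\ast}$ is not. Therefore $ws=0$.

(ii) For non-zero $v,w$ we have $I_{v}I_{w}\neq 0$, so $0\neq I_{v}w\subset v(C'\rtimes\Gamma')$. Hence $\supp(w)$ meets $\supp(v)\Gamma'$. Let $w$ be a common generalized eigenvector of the $y_{j}$. If its support had two points, an element of $C'$ separating them would split $w$ into two non-zero vectors with disjoint supports inside $\supp(w)$. Two distinct characters in one orbit would then agree on $y$, contrary to (\ref{had}). So (i) applies to $w$, and the claim follows.
\end{proof}

For an ultrafilter $\omega$ on $M$ converging to $p$, the ultrapower $K_{\omega}=\CC^{M}/\omega$ is an algebraically closed field. We denote the natural map $R\to K_{\omega}$ again by $\omega$. Call $\omega$ {\em general} if it contains all dense open sets. Any decreasing family of non-empty open sets which all accumulate at $p$ lies in a general ultrafilter. In particular, general ultrafilters separate the elements of $R$. For general $\omega$ we have $N\subset\Gamma_{\omega}\subset\Gamma_{1}$, because near $p$ the fixed points of any $\gamma\notin\Gamma_{1}$ lie in a hypersurface.

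\begin{prop} \label{smooth}
The local equivalence has the following properties.
\begin{enumerate}
\item[(i)] $\fm E=E\fm'$ and $\fm'F=F\fm$.
\item[(ii)] For general $\omega$, the space $K_{\omega}\otimes_{R}E$ is spanned by eigenvectors of $R'$. Their characters have the form $s\mapsto[s\circ c]$, for set maps $c:M\to M'$ with $\lim_{\omega}c=q$.
\item[(iii)] On any finite subset of $E$, a germ $s\in R'$ acts as a polynomial $r\in R[y]$ such that $\partial r/\partial y_{j}=\partial s/\partial y_{j}$ at $(p,q)$ for all $j$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The only complex character of $R'$ is evaluation at $q$. Lemma \ref{ss} (i) thus gives $E\fm'\subset\fm E$, and likewise $F\fm\subset\fm'F$. Then $\fm E=EF\fm E\subset E\fm'FE=E\fm'$, and similarly for $F$.

(ii) By Lemmas \ref{prime} and \ref{ss} (ii) it is enough to find one character of this form. An identity $1=\sum e_{i}f_{i}$ in $\Lambda$ persists, for representatives, in the stalks of $A$ near $p$. So some $e=e_{i}$ has $e(z)\neq 0$ for $\omega$-almost all $z$. By (i) and Proposition \ref{local}, applied at $z$, the vector $e(z)$ is a sum of eigenvectors of $\Cc(M')$ whose characters are evaluations at distinct points. Let $c(z)$ be one of these points. If $\sum k_{i}\otimes s_{i}\in K_{\omega}\otimes\Cc(M')$ kills $e$ in $K_{\omega}\otimes_{R}E$, then $\sum k_{i}(z)s_{i}(c(z))=0$ for almost all $z$. Likewise $s(c(z))=1$ almost everywhere if $s=1$ near $q$. Hence $\lim_{\omega}c=q$, and $s\mapsto[s\circ c]$ is in the support of $e$.

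(iii) Choose monic polynomials $Q_{j}(y_{j})$ over $R$ which kill the finite set. We may take them real and divisible by $y_{j}^{2}$. The preparation theorem \cite{Mal} gives $s=r+\sum h_{j}Q_{j}$, with $r\in R[y]$ and with smooth germs $h_{j}$ at $(p,q)$. By (ii), $s$ and $r$ agree on the finite set in $K_{\omega}\otimes_{R}E$ for every general $\omega$. Since $E$ is free, they agree in $E$.
\end{proof}

The next lemma is the theorem of Motzkin and Taussky \cite{MT}, in a form which does not presuppose common invariant subspaces of finite dimension. The proof follows Kato \cite[Chapter II]{Kat}.

\begin{lem} \label{mt}
Let $a$ and $b$ be operators on a complex vector space such that $b$ and all $a+tb$, $t\in\CC$, are diagonalizable. Suppose that for each vector $e$ the vectors $e(a+tb)^{m}$, $t\in\CC$, $m\geq 0$, span a space $V$ of finite dimension. Then $ab=ba$.
\end{lem}
\begin{proof}
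Put $T=a+tb$ and consider the $T$-invariant subspace of $\CC(t)\otimes V$ generated by $e$. Complete it at $t_{0}\in\CC$ and intersect it with $\CC[[t-t_{0}]]\otimes V$. This gives an invariant lattice, on whose reduction $T$ is diagonalizable. By Hensel's lemma the lattice is a direct sum of lattices on which $T=c+(t-t_{0})T_{c}$, with $c\in\CC$ and with $T_{c}$ preserving the lattice. Hence each eigenvalue of $T$, as an algebraic function of $t$, has bounded derivative near $t_{0}$. The same argument for $T/t$ gives this near $\infty$. So the eigenvalues are affine functions.

The eigenvalues of $T_{c}$ are then constants, and they are distinct for distinct eigenvalues of $T$. This holds at $\infty$ too. The components of $e$ in the generalized eigenspaces of $T$ therefore have no poles on the Riemann sphere, and are constant. Each is an eigenvector of all $a+tb$, and hence of $a$ and $b$.
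\end{proof}

Put $E_{0}=E/\fm E$ and $F_{0}=F/\fm'F$. Define operators $a_{ji}$ on $E_{0}$ by
$$ ey_{j}\equiv\sum_{i}x_{i}\,(ea_{ji}) \pmod{\fm^{2}E}. $$
We say that $e\in E_{0}$ is {\em homogeneous of degree} $\alpha$, for a complex matrix $\alpha$, if $ea_{ji}=\alpha_{ji}e$ for all $i,j$. In short, $ey\equiv(\alpha x)e$. The same definition applies in $F_{0}$, $\CC\Gamma$ and $\CC\Gamma'$. If $u$ has degree $\alpha$ and $v$ has degree $\beta$, then $uv$ has degree $\beta\alpha$. The homogeneous parts of $\CC\Gamma$ are spanned by the cosets of $\Gamma_{1}$. For a field $k\supset\CC$ we abbreviate $k\otimes E_{0}$ to $kE_{0}$, and similarly for other vector spaces.

\begin{prop} \label{degree}
The manifolds $M$ and $M'$ have the same dimension $n$ at $p$ and $q$. The spaces $E_{0}$ and $F_{0}$ are the direct sums of their homogeneous parts, and all degrees which occur are invertible. If $e\in kE_{0}$ and $f\in kF_{0}$ are non-zero and one of them is homogeneous, then $eN'f\neq 0$ and $fNe\neq 0$.
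\end{prop}
\begin{proof}
By Proposition \ref{smooth} (i), the associated graded bimodules of $E$ and $F$ form a Morita equivalence between $\CC[x]\rtimes\Gamma$ and $\CC[y]\rtimes\Gamma'$. The fibre of $\mathrm{gr}\,E=\CC[x]\otimes E_{0}$ at a complex point $\xi$ is $E_{0}$, and $\sum c_{j}y_{j}$ acts on it by $a(c,\xi)=\sum c_{j}\xi_{i}a_{ji}$. By Proposition \ref{integral}, for a fixed $e$ all vectors $e\,a(c,\xi)^{m}$ lie in one space of finite dimension. By Lemma \ref{ss} (i), each $a(c,\xi)$ is diagonalizable. So $a(c,\xi)$ commutes with $a(c,\xi')$ by Lemma \ref{mt}, and it commutes with $a(c',\xi)$ because $\CC[y]$ is commutative. Polarizing, we get
$$ [a_{ji},a_{ml}]+[a_{mi},a_{jl}]=0,\qquad [a_{ji},a_{ml}]+[a_{jl},a_{mi}]=0. $$
Thus the diagonalizable operators $a_{ji}$ commute, and $E_{0}$ is graded. So is $F_{0}$.

For homogeneous $e\neq 0$ there are homogeneous $f_{1},f_{2}$ with $f_{1}e\neq 0\neq ef_{2}$. These products have invertible degrees. Hence the degree of $e$ is invertible, and the dimensions agree. For the last statement we may now assume that both $e$ and $f$ are homogeneous. Choose a homogeneous $e_{1}$ with $fe_{1}\neq 0$. Then $(f_{1}e)N'(fe_{1})\neq 0$ by Lemma \ref{prime}. The other case is symmetric.
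\end{proof}

\section{Blocks of a local equivalence} \label{s3}

The degree sees only first derivatives. To tell apart germs which are tangent to each other, possibly to infinite order, we shall use valuations. If $n=0$ we declare $E_{0}$ to be the only block, and there is nothing to prove in this section. So let $n\geq 1$.

A {\em place} of $R$ is a local homomorphism of $\CC$-algebras $\xi:R\to\cO$, where $\cO$ is a valuation ring, of any rank, with algebraically closed fraction field $K$. We write $\fM$ for its maximal ideal, $k$ for its residue field, $|\cdot|$ for its multiplicative valuation, and a bar for reduction modulo $\fM$. An ultrafilter converging to $p$ is a place, with values in the ring of bounded elements of $K_{\omega}$. Free $\cO$-modules carry the maximum norm. The symbols $O(\delta)$ and $o(\delta)$ denote vectors with coordinates in $\delta\cO$ and in $\delta\fM$. For $\theta\in K^{n}$, the symbol $o(\theta)$ refers to a largest coordinate of $\theta$.

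Put $W_{\xi}=\cO\otimes_{R}E$. A fixed basis of $E$ identifies it with $\cO\otimes E_{0}$, and $y$ then acts by the tuple $T(\xi)$, where $T_{j}$ is the row-finite matrix of $y_{j}$ over $R$. Left multiplication by $\gamma\in\Gamma$ is an isomorphism of right $\Lambda'$-modules $W_{\xi\gamma}\to W_{\xi}$. Let $\xi'\in\xi\Gamma$ and $\theta=\xi'(x)-\xi(x)$. Hadamard's lemma gives $\xi'(r)-\xi(r)=\sum_{i}\partial_{i}r(p)\theta_{i}+o(\theta)$ for $r\in R$. Consequently, if $\bar{v}$ is homogeneous of degree $\alpha$, then
\begin{equation} \label{pert}
vT(\xi')=vT(\xi)+(\alpha\theta)v+o(\theta).
\end{equation}

Call $\xi$ {\em generic} if $\xi(x)=\varepsilon u$, where $\varepsilon\neq 0$, $u\in\cO^{n}$, and the coordinates of $\bar{u}$ are linearly independent over $\CC$. In this case $\Gamma_{\xi}\subset\Gamma_{1}$. For every non-zero $r\in R$ there is a generic place with $\xi(r)\neq 0$. Indeed, take a general ultrafilter with $\omega(r)\neq 0$. Its kernel lies in the prime ideal $\fm^{\infty}$ of flat germs. Choose a valuation of the fraction field of $R/\ker\omega$ centred at $\fm^{\infty}$, compose it with an extension of the order valuation of $R/\fm^{\infty}\subset\CC[[x]]$, and extend the result to the algebraic closure. In particular, the stabilizers of the generic places intersect in $N$.

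\begin{lem} \label{generic}
Let $\xi$ be generic. Then $W_{\xi}$ is the direct sum of its submodules of eigenvectors of $R'$. Their characters $\eta$ are generic places and form one $\Gamma'$-orbit. The reduction $E_{\xi\eta}\subset kE_{0}$ of the summand with character $\eta$ is homogeneous of some degree $\alpha$, and $\eta(y)=\alpha\xi(x)+o(\xi(x))$.
\end{lem}
\begin{proof}
Over $K$, the decomposition and the transitivity follow from Lemma \ref{ss} (ii). Let $v$ be an eigenvector of norm $1$. Its character $\eta$ is a place by Proposition \ref{smooth} (i). From $vy_{j}=\sum_{i}\xi(x_{i})va_{ji}+o(\xi(x))$ we get $\eta(y)=\alpha\xi(x)+o(\xi(x))$ for every degree $\alpha$ occurring in $\bar{v}$. As $\xi$ is generic, this determines $\alpha$ and shows that $\eta$ is generic.

For $\nu\in N'$, the map $w\mapsto v\nu w$ from $W'_{\eta}=\cO\otimes_{R'}F$ to $\cO\otimes_{R}\Lambda=\cO\Gamma$ is right $\Lambda$-linear. Proposition \ref{degree} gives $\|w\|=\max_{\nu}\|v\nu w\|$. The spectral projections of $R$ on $\cO\Gamma$ do not increase the norm, so the same holds on $W'_{\eta}$. Thus $W'_{\eta}$ splits over $\cO$, and its characters form the orbit $\xi\Gamma$. In particular it has an eigenvector with character $\xi$. The same argument with this eigenvector splits $W_{\xi}$.
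\end{proof}

We thus have $kE_{0}=\bigoplus_{\eta}E_{\xi\eta}$ and $kF_{0}=\bigoplus_{\zeta}F_{\eta\zeta}$, and we write $e_{\xi\eta}$ and $f_{\eta\zeta}$ for components. The summands are stable under $N$ and $N'$. A product of eigenvectors is an eigenvector, so $E_{\xi\eta}F_{\eta\zeta}$ is supported on $\{\gamma\in\Gamma\,|\,\xi\gamma=\zeta\}$, and similarly for products in the other order.

A non-zero subspace of $E_{0}$ will be called a {\em block} if it lies in a single summand $E_{\xi\eta}$ for every generic $\xi$, and is maximal with this property. Both $\Gamma$ and $\Gamma'$ permute the blocks. Their construction combines the idea behind Thurston's theorem with Higman's method of leading terms \cite{Hig}.

\begin{prop} \label{blocks}
The space $E_{0}$ is the direct sum of its blocks, and each of the groups $\Gamma/N$ and $\Gamma'/N'$ permutes them freely and transitively. For each block $U$ there is a block $U'$ of $F_{0}$ with $UU'=\CC N$ and $U'U=\CC N'$.
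\end{prop}
\begin{proof}
For $e\in E_{0}$ and $f\in F_{0}$, let $X(e,f)\subset\Gamma$ be the union of the supports of the elements $e\nu f$, $\nu\in N'$.

{\em Step 1: $X(e,f)$ meets finitely many cosets of $N$.}
By Proposition \ref{integral}, all components $e_{\xi\eta}$ and $f_{\eta\zeta}$ lie in scalar extensions of fixed subspaces of finite dimension of $E_{0}$ and $F_{0}$. For a set $C=\{\gamma\,|\,\xi\gamma=\zeta\}$ with $\xi$ generic, the part of $e\nu f$ supported on $C$ is $\sum_{\eta}e_{\xi\eta}\nu f_{\eta\zeta}$. As $C$ varies, these parts, viewed as functions $N'\to\CC\Gamma$, therefore span a space of finite dimension. So do the characteristic functions of the sets $C\cap X(e,f)$. Hence finitely many of the sets $C$ separate all those pairs of points of $X(e,f)$ which are separated by any of them. Since the sets $C$ separate the cosets of $N$, the claim follows.

{\em Step 2: extreme components.}
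Let $e,f$ be non-zero and homogeneous, let $\beta$ be the degree of $f$, and let $\xi$ be generic. Identify the characters in the two orbits with their coordinates in $K^{n}$. Order the additive group $K^{n}$ so that the sign of $\theta$ depends only on $\theta$ modulo $o(\theta)$. This amounts to ordering each of the torsion-free groups $\{|\theta|\leq\varrho\}/\{|\theta|<\varrho\}$. Let $\zeta^{+}(\eta)$ and $\zeta^{-}(\eta)$ be the largest and the smallest $\zeta$ with $f_{\eta\zeta}\neq 0$. We claim that both increase strictly with $\beta\eta$.

Let $\theta=\eta'-\eta\neq 0$. Lift $f_{\eta\zeta}$ to an eigenvector $v\in W'_{\eta}$ and regard $v$ as an element of $W'_{\eta'}$. There $v(x-\zeta-\beta\theta)=o(\theta)$ by (\ref{pert}). So $f_{\eta\zeta}$ lies in the sum of the $F_{\eta'\zeta'}$ with $\zeta'=\zeta+\beta\theta+o(\theta)$. Group the indices into classes modulo $o(\theta)$. The component of $f$ at $\eta$ in a class then equals its component at $\eta'$ in the class shifted by $\beta\theta$. Since $|\beta\theta|=|\theta|$, this proves the claim.

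Among the $\eta$ with $e_{\xi\eta}\neq 0$, let $\eta^{+}$ maximize and $\eta^{-}$ minimize $\beta\eta$, and put $\zeta^{\pm}=\zeta^{\pm}(\eta^{\pm})$. By the claim, the part of $e\nu f$ supported on $\{\gamma\,|\,\xi\gamma=\zeta^{\pm}\}$ is the single term
\begin{equation} \label{top}
e_{\xi\eta^{\pm}}\,\nu\,f_{\eta^{\pm}\zeta^{\pm}}.
\end{equation}
By Proposition \ref{degree} it is non-zero for some $\nu$.

{\em Step 3: a minimal pair.}
Choose non-zero homogeneous $e,f$ such that $X(e,f)$ meets as few cosets of $N$ as possible. If it met two, we could separate them by a generic place. Specializing the coefficients of the two factors in (\ref{top}) from $k$ to $\CC$, so that both stay non-zero, would give a pair with fewer cosets. After multiplying $f$ by an element of $\Gamma$, we therefore have $eN'f\subset\CC N$. For every generic $\xi$, Step 2 now gives $\zeta^{+}=\zeta^{-}=\xi$. Hence $\eta^{+}=\eta^{-}$. Denoting this character by $\eta(\xi)$, we have
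$$ e\in E_{\xi,\eta(\xi)},\qquad f\in F_{\eta(\xi),\xi}. $$

Let $I\subset\CC\Gamma'_{1}$ be the span of $N'fNeN'$. Then $I\neq 0$ and $I^{2}\subset I$, and by Step 1 the support of $I$ meets finitely many cosets of $N'$. If these cosets generated a non-trivial group, we could map it onto $\ZZ$ so that the maximal value $d$ on the support is positive. By Lemma \ref{prime} the value $2d$ would occur on the support of $I^{2}$. This is impossible, so $fNe\subset\CC N'$.

If $\gamma'\in\Gamma'$ fixes all $\eta(\xi)$, then $eN'\gamma'f$ is supported on $\bigcap_{\xi}\Gamma_{\xi}=N$. Then $0\neq I\gamma'I\subset I$, and so $\gamma'\in N'$. Thus the places $\eta(\xi)$ separate the cosets of $N'$.

{\em Step 4: the blocks.}
Put $U=\{z\in E_{0}\,|\,fNz\subset\CC N'\}$. For any $z\in E_{0}$, the element $f\nu z_{\xi\eta'}$ is the part of $f\nu z$ supported on $\{\gamma'\,|\,\eta(\xi)\gamma'=\eta'\}$. By Proposition \ref{degree} this shows that $U\gamma'\subset E_{\xi,\eta(\xi)\gamma'}$. The support of $fNz$ meets finitely many cosets of $N'$. If it meets more than one, we decompose $z$ at a suitable $\xi$ and specialize to $\CC$, which writes $z$ as a sum of elements with fewer cosets. By induction, $E_{0}$ is the sum of the spaces $U\gamma'$, $\gamma'\in\Gamma'/N'$. The sum is direct because $fNz\neq 0$ for $z\neq 0$. Any two summands are separated by a generic place, so they are exactly the blocks, and $e\in U$.

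The same argument for the pair $(f,e)$ decomposes $F_{0}$. Let $U'$ be the block containing $f$. Then $UU'$ is supported on every $\Gamma_{\xi}$, so $UU'\subset\CC N$, and similarly $U'U\subset\CC N'$. Define homomorphisms $\kappa:\Gamma/N\to\Gamma'/N'$ and $\kappa':\Gamma'/N'\to\Gamma/N$ by $gU=U\kappa(g)$ and $g'U'=U'\kappa'(g')$. The equality $gUU'=UU'\kappa'(\kappa(g))$ and its counterpart show that they are mutually inverse. Taking the parts supported on $N$ and $N'$ in $E_{0}F_{0}=\CC\Gamma$ and $F_{0}E_{0}=\CC\Gamma'$ gives the last statement.
\end{proof}

We call $U'$ the {\em inverse} of $U$. To prove smoothness in the next section we need to control all places, including those at which different degrees are not separated.

\begin{prop} \label{places}
For any place $\xi$ of $R$, the module $W_{\xi}$ is the direct sum of the submodules $\{w\,|\,wy=cw\}$, $c\in\fM^{n}$. Each block lies in the reduction of one of them.
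\end{prop}
\begin{proof}
Fix a block $U$, of degree $\alpha$ and with inverse $U'$. Identify $\Gamma/N$ with $\Gamma'/N'$ so that $gU=Ug$. Let $J_{g}$ be the degree of $g$ as an element of $\Gamma'/N'$, so that $gU$ has degree $J_{g}\alpha$. As an index, an element of $\Gamma$ may stand for its class.

Put $W=W_{\xi}$ and $W^{\ast}=F\otimes_{R}\cO$. The coefficient of $1\in\Gamma$ in a product defines an $\cO$-bilinear pairing of $W$ with $W^{\ast}$, and $\langle w\lambda,w^{\ast}\rangle=\langle w,\lambda w^{\ast}\rangle$ for $\lambda\in\Lambda'$. Its reduction pairs $gU$ non-degenerately with $U'g^{-1}$ and vanishes on all other pairs of blocks.

{\em Step 1: approximate eigenvectors.}
Write $1=\sum u_{i}u'_{i}$ with $u_{i}\in U$ and $u'_{i}\in U'$. These elements generate $U$ and $U'$ over $\CC N'$. Choose lifts $w_{i}\in W$ and $w_{i}^{\ast}\in W^{\ast}$, each with the least possible number of non-zero components in the common generalized eigenspaces of $y$ over $K$. Put
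$$ c=\frac{\sum_{i}\langle w_{i}y,w_{i}^{\ast}\rangle}{\sum_{i}\langle w_{i},w_{i}^{\ast}\rangle}\in\fM^{n}, $$
and choose $\delta\in\cO$ such that $|\delta|$ is the largest of the norms of all $w_{i}(y-c)$ and $(y-c)w_{i}^{\ast}$. Let $W_{1}$ and $W_{1}^{\ast}$ be the $\cO N'$-modules generated by the lifts. They reduce onto $kU$ and $kU'$, and $y-c$ is $O(\delta)$ on both.

Let $\gamma'\in\Gamma'$ have class $g$. By Proposition \ref{smooth} (iii), $\gamma'(y)$ acts on $W_{1}$ as a tuple of polynomials over $\cO$ whose derivative at $0$ reduces to $J_{g}$. Expand it about $c$, and let $c_{g}$ be its value at $c$, with $c_{1}=c$. We get
\begin{equation} \label{taylor}
w\gamma'(y-c_{g})=J_{g}\,w(y-c)\gamma'+o(\delta)\qquad (w\in W_{1}).
\end{equation}
In the same way, $y$ acts on $\gamma'^{-1}W_{1}^{\ast}$ as a scalar up to $O(\delta)$. Pairing with $W_{1}\gamma'$ shows that we may take this scalar to be $c_{g}$.

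{\em Step 2: splitting along balls.}
For a closed ball $B\subset K^{n}$ of radius $|\delta|$, with a centre $c'$, let $W_{B}$ consist of the elements of $W$ whose generalized eigenvalues lie in $B$. It is a union of $y$-invariant direct summands $L$ of $W$ of finite rank. Let $|\varrho|$ be the norm of $y-c'$ on such an $L$. For $z\in L$ and $w^{\ast}\in\gamma'^{-1}W_{1}^{\ast}$ we have
\begin{equation} \label{test}
\langle z(y-c'),w^{\ast}\rangle=(c_{g}-c')\langle z,w^{\ast}\rangle+O(\delta).
\end{equation}
Suppose that $|\varrho|>|\delta|$. By (\ref{test}), $\bar{L}$ lies in the sum of the $k\,gU$ with $|c_{g}-c'|\leq|\varrho|$, and the reduction of $(y_{j}-c'_{j})/\varrho$ on $\bar{L}$ is the restriction of an operator which is scalar on each of these blocks. It is also nilpotent, because the eigenvalues of $y$ on $L$ lie in $B$. So it is zero for all $j$, against the choice of $\varrho$.

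Thus $y-c'$ is $O(\delta)$ on $W_{B}$, and (\ref{test}) shows that $\bar{W}_{B}$ lies in the sum of the $k\,gU$ with $c_{g}\in B$. The reductions $\bar{W}_{B}$ are therefore independent. Since the $W_{B}$ span $K\otimes W$, it follows that
$$ W=\bigoplus_{B}W_{B},\qquad \bar{W}_{B}=\bigoplus_{c_{g}\in B}k\,gU. $$
The same holds for $W^{\ast}$. If $\delta=0$, this is the proposition. We assume that $\delta\neq 0$ and derive a contradiction.

{\em Step 3: the leading term of the error.}
From now on $B$ is the ball containing $c$. By the minimal choice of the lifts, $w_{i}\in W_{B}$ and $w_{i}^{\ast}\in W_{B}^{\ast}$. Let $D=(D_{j})$ be the reduction of $(y-c)/\delta$ on $\bar{W}_{B}$. It is locally finite and commutes with $N'$. Hence $uD=bu$ for $u\in kU$, where
$$ b=\sum_{i}(u_{i}D)u'_{i}=\sum_{\sigma\in\Gamma}b_{\sigma}\sigma,\qquad b_{\sigma}\in k^{n}. $$
The choice of $c$ gives $b_{1}=0$.

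Take $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ of the same class $g$, and put $\theta=\alpha\,\xi(\gamma(x)-x)$. For $w\in W_{1}$, the element $w'=\gamma^{-1}w\gamma'\in W_{\xi\gamma}$ reduces to an element of $kU$, and all elements of $kU$ arise in this way. Regard $w'$ as an element of $W$. Then (\ref{pert}) and (\ref{taylor}) give
\begin{equation} \label{conj}
w'(y-c)=(c_{g}-c-\theta)w'+\delta w''+o(\theta),\qquad \bar{w}''=\gamma^{-1}(J_{g}b)\gamma\,\bar{w}'.
\end{equation}
Pairing with $W_{1}^{\ast}$, we see that $c_{g}\in B$ if and only if $|\theta|\leq|\delta|$. By Hadamard's lemma this means that $\gamma$ fixes $\xi$ modulo $\delta$. So these $\gamma$ form a group $\Gamma_{B}\supset N$, which contains the support $\Sigma$ of $b$.

For $\gamma\in\Gamma_{B}$, project (\ref{conj}) to $W_{B}$, divide by $\delta$ and reduce. As $UU'\ni 1$, we find that $b-\gamma^{-1}(J_{\gamma}b)\gamma$ is a scalar vector. It vanishes because $b_{1}=0$. Thus
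\begin{equation} \label{equiv}
b_{\gamma^{-1}\sigma\gamma}=J_{\gamma}b_{\sigma}\qquad (\gamma\in\Gamma_{B}).
\end{equation}
Treating (\ref{taylor}) in the same way, we get vectors $d_{\gamma}\in k^{n}$ with
\begin{equation} \label{opD}
zD=(d_{\gamma}+J_{\gamma}b)z\qquad (\gamma\in\Gamma_{B},\ z\in k\,\gamma U).
\end{equation}

Finally, differentiate the matrix identity $[T_{i},T_{j}]=0$ with respect to $x_{l}$. Apply $\xi$, compress to $W_{B}$, divide by $\delta$ and reduce. This gives $[a_{il},D_{j}]=[a_{jl},D_{i}]$ on $\bar{W}_{B}$. Applied to $U$, it says that for $\sigma\in\Sigma$ every column of $(J_{\sigma}-1)\alpha$ is proportional to $b_{\sigma}$. But $J_{\sigma}b_{\sigma}=b_{\sigma}$ by (\ref{equiv}). Hence $(J_{\sigma}-1)^{2}=0$.

{\em Step 4: the leading term vanishes.}
By (\ref{equiv}), the finite set $\Sigma$ is stable under conjugation by $\Gamma_{B}$. So the group $\Pi$ which it generates is normal in $\Gamma_{B}$, and its centre has finite index. By Schur's theorem its commutator subgroup is finite. Its torsion elements thus form a finite characteristic subgroup, with free abelian quotient. For $\sigma\in\Sigma$, some power $J_{\sigma}^{m}=1+m(J_{\sigma}-1)$ with $m>0$ commutes with $J_{\pi}$ for all $\pi\in\Pi$. The $J_{\sigma}$ are therefore commuting unipotent matrices, and they generate a torsion-free group. As $\Gamma_{1}/N$ is torsion-free too, the torsion subgroup of $\Pi$ lies in $N$. It is trivial by local primeness. So $\Pi$ is free abelian.

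If $\Sigma\neq\emptyset$, order $\Pi$ so that $\sigma=\max\Sigma>1$, and choose $j$ with $b_{\sigma,j}\neq 0$. By (\ref{opD}) and $J_{\sigma}b_{\sigma}=b_{\sigma}$, the element $\sum_{i}(u_{i}D_{j}^{m})u'_{i}\in k\Pi$ has leading term $b_{\sigma,j}^{m}\sigma^{m}$. This contradicts the local finiteness of $D_{j}$. Hence $b=0$, and $w_{i}(y-c)=o(\delta)$.

By (\ref{opD}), $D$ is now scalar on each block and zero on $U$. The reduction of $(y-c)w_{i}^{\ast}/\delta\in W_{B}^{\ast}$ is then orthogonal to $\bar{W}_{B}$, so $(y-c)w_{i}^{\ast}=o(\delta)$ as well. This contradicts the choice of $\delta$.
\end{proof}

\section{Spectral bundle of an equivalence} \label{s4}

We now show that the eigenvalues attached to a block at the various places come from one smooth germ. We use Joris' theorem \cite{Jor}, in its complex-valued form \cite{DKP}: a continuous function whose square and cube are smooth is smooth. We also use a result of Swan \cite[Section 2]{Swa}: if a proper integral extension of rings $R\subset R^{+}$ induces a bijection of spectra and isomorphisms of all residue fields, then some $b\in R^{+}\setminus R$ has $b^{2},b^{3}\in R$.

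\begin{prop} \label{germ}
For each block $U$ there is a unique germ of a diffeomorphism $\psi_{U}:(M,p)\to(M',q)$ such that, at every place $\xi$, the elements of $U$ lift to eigenvectors of $y$ with eigenvalue $\xi(y\circ\psi_{U})$. It is independent of the coordinates, and $\psi_{U'}=\psi_{U}^{-1}$. For arrows $g\in G$ with source $p$ and $h\in G'$ with target $q$ we have $\psi_{gUh}=\tau_{h}^{-1}\circ\psi_{U}\circ\tau_{g}^{-1}$.
\end{prop}
\begin{proof}
Let $e\in E$ lift a non-zero $u\in U$, and let $\ell:E\to R$ be $R$-linear with $\ell(e)=1$. For a homomorphism $\xi$ from $R$ to an algebraically closed field $K$, write $e=\sum_{c}e_{c}$ according to the eigenvalues of $y$. Every valuation ring of $K$ which dominates $\xi(R)$ turns $\xi$ into a place. By Proposition \ref{places}, all $\ell(e_{c})$ lie in this ring, and the only unit among them is the one for the eigenvalue of $U$. Hence the $\ell(e_{c})$ lie in the integral closure of $\xi(R)$ in $K$. This closure is local, as $R$ is Henselian. So the eigenvalue $c(\xi)$ of $U$ does not depend on the valuation ring, and it is compatible with embeddings of fields.

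Let $Z\subset\mathrm{Spec}\,R[y]$ be the set of kernels of the maps $(\xi,c(\xi)):R[y]\to K$. They all contain monic polynomials $Q_{j}(y_{j})$ which kill $e$. We claim that $Z$ is closed.

Choose a finite part $e_{1},\ldots,e_{d}$ of a basis of $E$ whose span contains $eR[y]$. Divide $R[t_{1},\ldots,t_{d},y]$ by the equations $wT_{j}=y_{j}w$ for $w=\sum t_{l}e_{l}$, and localize at the point over $\fm$ at which $w=u$ and $y=0$. Every prime quotient of this local ring is dominated by a valuation ring, so its spectrum maps into $Z$. It maps onto $Z$, as one sees by taking $w=e_{c(\xi)}$.

Next let $\mathfrak{p}\in Z$, and let $\mathfrak{p}\subset\mathfrak{p}'\subset\mathfrak{p}''$ be primes with $\mathfrak{p}''$ maximal. By integrality, $\mathfrak{p}''$ lies over $\fm$. Choose a valuation ring containing $R[y]/\mathfrak{p}$, with algebraically closed fraction field, whose maximal ideal lies over $\mathfrak{p}''$ and which has a prime over $\mathfrak{p}'$. Reducing the eigenvector modulo this prime shows that $\mathfrak{p}'\in Z$. Thus $Z$ is the image of an affine scheme and is stable under specialization. Such a set is closed \cite[Tag 00HY]{Sta}.

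Let $R^{+}$ be the reduced quotient of $R[y]$ with spectrum $Z$. It is a finite extension of $R$, since $Z$ maps onto $\mathrm{Spec}\,R$. Any homomorphism from $R^{+}$ to an algebraically closed field sends $y$ to $c(\xi)$, where $\xi$ is its restriction to $R$. In characteristic zero this implies that the extension is bijective on spectra and on residue fields. Suppose that $b\in R^{+}$ has $b^{2},b^{3}\in R$. Let $r$ be the pointwise quotient of the germs $b^{3}$ and $b^{2}$, taken to be $0$ where $b^{2}$ vanishes. Then $r^{2}=b^{2}$ and $r^{3}=b^{3}$, so $r\in R$ by Joris' theorem. Now $(b-r)^{3}=0$, so $b=r$. Swan's result gives $R^{+}=R$.

We have obtained a unique $\psi\in\fm^{n}$ with $c(\xi)=\xi(\psi)$ for all $\xi$. It is real by Proposition \ref{smooth} (ii). By Lemma \ref{generic} its derivative at $p$ is the degree of $U$, which is invertible. So $\psi=y\circ\psi_{U}$ for a germ of a diffeomorphism $\psi_{U}$. By Proposition \ref{smooth} (ii), at every general $\omega$ the elements of $U$ lift to eigenvectors with the character $s\mapsto\omega(s\circ\psi_{U})$. This property determines $\psi_{U}$ and involves no coordinates. The two formulas follow on multiplying such eigenvectors by those for $U'$, or by arrows.
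\end{proof}

We define the {\em spectral bundle} $P$ of the equivalence $(\cE,\cF)$ to be the set of the germs $\psi_{U}$, for all $p$, $q$ and $U$. By Propositions \ref{blocks} and \ref{germ}, different blocks have different germs. We may therefore write
$$ \cE(z)=\bigoplus_{\phi}U_{\phi}\qquad (z\in M), $$
where $\phi$ runs over the germs in $P$ with source $z$.

It remains to compare the fibres at nearby points. For non-Hausdorff groupoids this needs care, because a germ may agree piecewise with members of $P$ without belonging to $P$. Fix $\psi\in P$ from $p$ to $q$ and a representative of it, with germs $\psi_{z}$. For $e\in\cE$ let $e^{\psi}(z)$ be the component of $e(z)$ in $U_{\psi_{z}}$, or $0$ if $\psi_{z}\notin P$. Consider families of the form $z\mapsto\sum_{l}\lambda_{l}(z)e_{l}(z)$, defined near $p$, with finitely many $e_{l}\in\cE$ and arbitrary complex functions $\lambda_{l}$. We call a family {\em bounded} if it has such a form with bounded $\lambda_{l}$, and {\em null} if it has such a form with $\lambda_{l}(z)\to 0$ as $z\to p$.

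\begin{prop} \label{cont}
The family $e^{\psi}$ is bounded for every $e\in\cE$. If $e(p)\in U_{\psi}$, then $e^{\psi}-e$ is null.
\end{prop}
\begin{proof}
Let $y_{j}\in\Cc(M')$ be coordinates on a chart around $q$. Multiply $e$ from the right by a function with small support in this chart which equals $1$ near $q$. This does not change $e^{\psi}$ near $p$, and if $e(p)\in U_{\psi}$ it changes $e$ by a null family. So we may assume that $e$ is supported in the chart and that its germ at $p$ lies in $E$.

Choose monic $Q_{j}$ of positive degree with $eQ_{j}(y_{j})=0$. For multi-indices $m$ with $m_{j}<\deg Q_{j}$, write $ey^{m}=\sum_{l=1}^{d}r_{ml}e_{l}$, where $e_{1},\ldots,e_{d}$ represent part of a basis of $E$. These identities hold in all stalks near $p$. Let $\sum_{m}\pi_{m}(z)y^{m}$ be the idempotent of the algebra $\CC[y]/(Q_{j}(z,y_{j}))_{j}$ which belongs to the point $y(\psi(z))$, or $0$ if this point is not in its spectrum. Put $\mu_{l}=\sum_{m}\pi_{m}r_{ml}$.

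Let $\omega$ be an ultrafilter converging to a point $z$ near $p$. Let $\Pi_{\omega}$ be the projection of $\cE(z)$ onto the sum of those $U_{\phi}$ for which $\phi=\psi$ on a set in $\omega$. The component of $e$ in $K_{\omega}\otimes\cE_{z}$ with eigenvalue $\omega(y\circ\psi)$ is $\sum_{l}[\mu_{l}]e_{l}$. By Propositions \ref{places} and \ref{germ}, applied at $z$, it is integral and reduces to $e(z)\Pi_{\omega}$. Taking $z=p$ and all $\omega$, we see that the $\mu_{l}$ are bounded near $p$, and that they tend to $r_{0l}(p)$ at $p$ if $e(p)\in U_{\psi}$. For $z$ near $p$ it follows that
\begin{equation} \label{proj}
e(z)\Pi_{\omega}=\sum_{l=1}^{d}(\lim\nolimits_{\omega}\mu_{l})\,e_{l}(z).
\end{equation}
So for any choice of ultrafilters $\omega(z)$ converging to $z$, the family $e(z)\Pi_{\omega(z)}$ is bounded, and it differs from $e$ by a null family if $e(p)\in U_{\psi}$. The initial cut-off does not affect $e(z)\Pi_{\omega}$ near $p$, so this holds for all $e\in\cE$. By linearity, the operators $\Pi_{\omega(z)}$ preserve bounded families and null families.

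It now suffices to show that $e^{\psi}(z)=e(z)\Pi_{\omega_{0}}\cdots\Pi_{\omega_{d}}$ for some ultrafilters $\omega_{i}$ converging to $z$. Let $X$ be the finite set of germs which occur in $e(z)$, and let $X_{\omega}\subset X$ consist of those kept by $\Pi_{\omega}$. The intersection of all $X_{\omega}$ is $X\cap\{\psi_{z}\}$. By (\ref{proj}), the characteristic functions of the $X_{\omega}$ span a space of dimension at most $d$. Choose $\omega_{1},\ldots,\omega_{d}$ which give a spanning set. Every characteristic function is then constant on $X_{\omega_{1}}\cap\ldots\cap X_{\omega_{d}}$. Hence either this set is the whole intersection, or it is disjoint from some $X_{\omega_{0}}$. In both cases $d+1$ ultrafilters suffice.
\end{proof}

\begin{theo} \label{thA}
Let $G$ and $G'$ be locally prime \'{e}tale Lie groupoids. The spectral bundle $P$ of any Morita equivalence between the algebras $\Cc(G)$ and $\Cc(G')$ is a Morita equivalence between the \'{e}tale Lie groupoids $\Eff(G)$ and $\Eff(G')$. If $P$ contains a germ from $p$ to $q$, then the group algebras $\CC N_{p}$ and $\CC N'_{q}$ are Morita equivalent.
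\end{theo}
\begin{proof}
By Propositions \ref{local}, \ref{blocks} and \ref{germ}, the set $P$ projects onto $M$ and onto $M'$, and each effect acts by composition, freely and transitively on the fibres of the projection to the other base. We must show that $P$ is open in the sheaf of germs of diffeomorphisms.

Let $\psi\in P$ go from $p$ to $q$. As $1\in U_{\psi}U'_{\psi}$, there are $e\in\cE$ and $f\in\cF$ with $e(p)\in U_{\psi}$ such that the sum of the coefficients of $(ef)(p)\in A(p)$ is non-zero. For any $a\in A$, the sum of the coefficients of $a(z)$ is a smooth function of $z$. By Proposition \ref{cont}, the sum of the coefficients of $e^{\psi}(z)f$ is therefore non-zero for $z$ near $p$. Hence $e^{\psi}(z)\neq 0$ and $\psi_{z}\in P$. The last statement is contained in Proposition \ref{blocks}.
\end{proof}

In the next proof the ineffective isotropy is recovered from homotopy classes of invertible elements, as in \cite{CRST}.

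\begin{theo} \label{thB}
Let $G$ and $G'$ be \'{e}tale Lie groupoids. Suppose that the ineffective isotropy groups of $G$ are torsion-free and abelian, and that $G'$ is locally prime. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] The Lie groupoids $G$ and $G'$ are Morita equivalent.
\item[(ii)] The algebras $\Cc(G)$ and $\Cc(G')$ are Morita equivalent.
\end{enumerate}
In particular, this holds for any two effective \'{e}tale Lie groupoids.
\end{theo}
\begin{proof}
It is known that (i) implies (ii) \cite{KM08,Mrc99}. Indeed, $G$ and $G'$ are then the restrictions of one \'{e}tale groupoid over $M\sqcup M'$ to two open sets which meet all orbits, and the off-diagonal corners of its algebra form a Morita equivalence.

Assume (ii), and let $U$ be a block. It is projective over the commutative domain $\CC N$, with endomorphism algebra $\CC N'$. The latter has a one-dimensional representation, so $U$ has rank one and $N'$ is abelian and torsion-free. The ring $\CC N$ is a directed union of rings of Laurent polynomials. Hence $U$ has a free generator $m$, unique up to $\CC^{\times}N$, and equally up to $\CC^{\times}N'$. Let $\tilde{P}$ be the set of all lines $\CC m$ spanned by generators of blocks. With the actions given by multiplication, it is a biprincipal bundle for the underlying groupoids of sets. We have to make the projection $\tilde{P}\to P$ \'{e}tale, compatibly with these actions.

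Call $a\in\CC N$ {\em regular} if it has no zeros on the compact dual group of $N$. If $a$ is supported on a finitely generated subgroup $N_{0}$, its homotopy class on the dual torus is an element $\ind(a)\in N_{0}$. This index is multiplicative and natural for homomorphisms of torsion-free abelian groups. It does not change under perturbations of $\ell^{1}$-norm less than $\min|a|$. Call $v=am\in U$ regular if $a$ is, and put $[v]=\CC\,\ind(a)m\in\tilde{P}$. This is independent of $m$, and $[gvh]=g[v]h$ for arrows $g$ and $h$. If $v'\in U'$ and $vv'$ is regular, then $v$ is regular, and $[v]$ is determined by $v'$ and $\ind(vv')$.

Let $m$ generate $U_{\psi}$, where $\psi$ goes from $p$ to $q$. Choose $f\in\cF$ with $f(q)=m^{-1}\in U'_{\psi}$. For $e\in\cE$ and $z$ near $p$ put
$$ a_{e}(z)=e^{\psi}(z)\,f^{\psi^{-1}}(\psi(z))\in\CC N_{z}. $$
The values of a fixed element of $A$ are bounded in the $\ell^{1}$-norm. So by Proposition \ref{cont}, for $\cE$ and for $\cF$, the $\ell^{1}$-norm of $a_{e}(z)$ is bounded near $p$. If $e(p)\in U_{\psi}$, then moreover $a_{e}(z)-(ef)(z)\to 0$ in this norm as $z\to p$.

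Suppose that $e(p)\in U_{\psi}$ is regular with $[e(p)]=\CC m$, and let $a_{e}(p)$ be supported on a finitely generated subgroup $N_{0}$. For $z$ near $p$, continuation along bisections gives a homomorphism $N_{0}\to N_{z}$. The difference between $(ef)(z)$ and the image of $a_{e}(p)$ tends to $0$. Hence near $p$ the element $a_{e}(z)$ is regular of index $1$, and $\min|a_{e}(z)|$ is bounded away from zero. Thus
$$ \sigma_{e}(z)=[e^{\psi}(z)] $$
is a local section of $\tilde{P}$ through $\CC m$, and its germ at $p$ does not depend on the choice of $e$. Call this the distinguished germ through $\CC m$.

We claim that the germ of $\sigma_{e}$ at every $z$ close to $p$ is distinguished too. Write the null family $e^{\psi}-e$ as $\sum\lambda_{l}e_{l}$, and for a fixed $z$ put $\tilde{e}=e+\sum\lambda_{l}(z)e_{l}\in\cE$. Then $\tilde{e}(z)=e^{\psi}(z)$ is a regular element of a block, so the germ of $\sigma_{\tilde{e}}$ at $z$ is distinguished. If $z$ is close enough to $p$, then $a_{\tilde{e}}-a_{e}=\sum\lambda_{l}(z)a_{e_{l}}$ is uniformly small on a fixed neighbourhood of $p$. On that neighbourhood $\sigma_{\tilde{e}}=\sigma_{e}$, which proves the claim.

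The sections all of whose germs are distinguished therefore define a topology on $\tilde{P}$ for which $\tilde{P}\to P$ is a local homeomorphism. Translating $\sigma_{e}$ by bisections of $G$ and $G'$ gives $\sigma_{aea'}$, where $a$ and $a'$ are cut-off functions on these bisections. So both actions are smooth, and $\tilde{P}$ is a Morita equivalence between $G$ and $G'$.
\end{proof}

\begin{cor}
Let $G$ and $G'$ be as in Theorem \ref{thB}. If an isomorphism of algebras $\Cc(G)\to\Cc(G')$ maps $\Cc(M)$ onto $\Cc(M')$, then $G$ and $G'$ are isomorphic.
\end{cor}
\begin{proof}
On $\Cc(M)$ the isomorphism is induced by a diffeomorphism $\psi:M\to M'$ \cite[Lemma 4.2]{Mrc02}. Take $\cE=\cF=\Cc(G)$. At every place $\xi$, the unit $1_{p}$ is an eigenvector with eigenvalue $\xi(y\circ\psi)$. So it lies in $U_{\psi_{p}}$, and it generates this block because it is invertible. The section $p\mapsto\CC 1_{p}$ of $\tilde{P}$ is locally $\sigma_{e}$ for a cut-off function $e$ on $M$, and it covers the diffeomorphism $\psi$. Conjugation by this section is an isomorphism of Lie groupoids.
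\end{proof}

\begin{ex} \rm \label{ex}
(1) Let $M$ be connected. The groupoid of the trivial action of $\ZZ/2$ on $M$ and the unit groupoid of $M\sqcup M$ have the same algebra $\Cc(M)\times\Cc(M)$. Their effects are not Morita equivalent. So neither theorem holds without local primeness, even if one of the two groupoids is effective.

(2) Let $\pi:M\to S^{1}$ be the connected or the trivial threefold covering, and let $G=M\times_{S^{1}}M$. Then $\Cc(G)$ is the endomorphism algebra of the direct image under $\pi$ of the trivial line bundle. This bundle of rank three is trivial in both cases. The two effective groupoids thus have isomorphic algebras, although their bases are not diffeomorphic.
\end{ex}

\end{document}
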